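\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Semiconcavity for stochastic Hamilton-Jacobi equations]
{A short proof of the semiconcavity estimate for stochastic
Hamilton-Jacobi equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the path-by-path semiconcavity estimate of Gassiat
and Gess for fully nonlinear PDE perturbed by a rough quadratic Hamiltonian.
The increments of a splitting scheme are chosen so that it satisfies the
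desired bound exactly, and all errors are moved into the driving signal.
The only input from the theory of stochastic viscosity solutions is the
well-posedness statement by which they are defined.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this note is to simplify the proof of the second derivative
estimate obtained by Gassiat and Gess \cite{GG} for
\begin{equation}\label{eq:intro}
du+\tfrac12|Du|^2\circ d\xi(t)=F(t,x,u,Du,D^2u)\,dt\quad\text{on }\R^N,
\end{equation}
where $\xi$ is any continuous path. Suppose that the unperturbed equation
propagates the bound $D^2v\le Id/\ell$, with $\ell$ evolving according to
$\dot\ell=V_F(\ell)$. Their main theorem states that the noise is simply
added to this ODE:
\begin{equation}\label{eq:intro-bound}
D^2u(t,\cdot)\le\frac{Id}{L(t)},\qquad
dL=V_F(L)\,dt+d\xi\ \text{ on }\{L>0\},\qquad L\ge0 .
\end{equation}
The drift may be singular at $0$. The noise can push $L$ away from $0$, and
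the solution then regains the regularity it had lost. For instance, if $F=0$,
applying \eqref{eq:intro-bound} to $u$ and $-u$ gives
\[
-\frac{Id}{\max_{[0,t]}\xi-\xi(t)}\le D^2u(t,\cdot)
\le\frac{Id}{\xi(t)-\min_{[0,t]}\xi}
\]
for every bounded, uniformly continuous initial condition.

We prove \eqref{eq:intro-bound} under the hypotheses of \cite{GG}. As in that
paper, we alternate the unperturbed evolution with inf- and sup-convolutions.
The difference lies in the parameters of these convolutions. In \cite{GG} they
are the increments of $\xi$. This produces a discrete reflected equation,
whose solution must be shown to converge to $L$. We take instead
\[
\delta_i=L(t_i)-\vp\big(t_i-t_{i-1};L(t_{i-1})\big),
\]
where $\vp$ is the flow of $V_F$. The scheme then satisfies the bound with
$L$ itself. Where $L>0$, the $\delta_i$ are the increments of a path uniformly
close to $\xi$, and such a change of path has little effect on $u$, by the
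very definition of $u$.

\subsection{Literature}

The proof in \cite[Section 4]{GG} identifies $L$ with the solution of a
Skorokhod problem when $V_F$ is Lipschitz (Proposition 4.4 there) and proves
convergence of the discrete reflected equation by compactness
(Proposition 4.5). It then extends the solution map to paths with jumps by a
time change, which requires a stability estimate that is uniform over a
family of nonlinearities (Proposition 4.9 and Corollary 4.10). Singular
drifts are treated afterwards by truncation and a restart argument.

Here the reflected equation is never approximated, the drift is not
truncated, and there are no paths with jumps and no time change. In their
place we use the above choice of $\delta_i$ and one comparison with a
paraboloid (Lemma \ref{lem:steep}). We keep from \cite{GG} the idea of
splitting, the convolution estimate (Lemma \ref{lem:conv}, which goes back to
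Lasry and Lions \cite{LL} and is reproved below), and the use of a small
inf-convolution after a zero of $L$.

Smooth solutions of the Hamiltonian part were introduced as test functions by
Lions and Souganidis \cite{LS98}, and the quadratic ones used here appear in
\cite{FGLS}. That a steep increment of the signal acts as the flow of the
noise term alone is the principle behind Marcus' solutions \cite{M}. It is
also a standard device in control theory, see e.g.\ \cite{GHM}. Treating a
discretization error as a perturbation of the data is the familiar viewpoint
of backward error analysis.

For $F=0$, estimates like \eqref{eq:intro-bound} with uniformly convex
Hamiltonians are studied in \cite{LS20} by iterating deterministic bounds.
Splitting methods for rough PDE are developed in \cite{FO,S}. None of these
results is used below. The verification of the hypotheses for particular $F$,
the boundary behavior of $L$ and the optimality of \eqref{eq:intro-bound} are
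separate results of \cite{GG}, which we do not revisit.

\subsection{Organization of the paper}

The hypotheses and the theorem are stated in Section \ref{sec:main}, and
Section \ref{sec:proof} contains the whole proof. Appendix \ref{sec:app}
records the notion of solution.

\subsection{Notation}

We write $\|\cdot\|$ for the supremum norm, $BUC$ for the space of bounded,
uniformly continuous functions, $S^N$ for the symmetric $N\times N$ matrices,
and $w(t)$ for $w(t,\cdot)$. The subscript in $C_0$ and $C_0^1$ indicates that
paths vanish at the initial time. For $\ell>0$ let
\[
q_\ell(x):=\frac{|x|^2}{2\ell},\qquad
\K_\ell:=\{g\in BUC(\R^N):\ g-q_\ell\text{ is concave}\},
\]
and let $\K_0:=BUC(\R^N)$. Thus $g\in\K_\ell$ means that $D^2g\le Id/\ell$ in
the sense of distributions, a condition that is void for $\ell=0$. Each
$\K_\ell$ is closed under uniform limits.

By $S_F(s,t)g$ we denote the value at time $t$ of the viscosity solution to
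$\partial_tv=F(t,x,v,Dv,D^2v)$ with $v(s)=g$. Finally,
$F^-(t,x,r,p,X):=-F(t,x,-r,-p,-X)$.

\section{Main abstract result}\label{sec:main}

Given $u_0\in BUC(\R^N)$ and a continuous path $\xi$, consider
\begin{equation}\label{eq:spde}
du+\tfrac12|Du|^2\circ d\xi(t)=F(t,x,u,Du,D^2u)\,dt,\qquad u(0)=u_0 .
\end{equation}
The two hypotheses are those of \cite{GG}. The first makes \eqref{eq:spde}
well posed.

\begin{assumption}\label{asn:F}
For each $T>0$, the function $F=F(t,x,r,p,X)$ has the following properties on
$[0,T]\times\R^N\times\R\times\R^N\times S^N$.
\begin{enumerate}
\item It is nondecreasing in $X$.
\item It is Lipschitz in $r$, uniformly in the other variables.
\item $F(\cdot,\cdot,0,0,0)$ is bounded.
\item It is uniformly continuous on $\{|r|,|p|,|X|\le R\}$ for each $R>0$.
\item For each $R>0$ there is a modulus of continuity $\omega_R$ with
\[
F(t,x,r,\alpha(x-y),X)-F(t,y,r,\alpha(x-y),Y)
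\le\omega_R(\alpha|x-y|^2+|x-y|)
\]
whenever $\alpha\ge1$, $|r|\le R$ and
\[
-3\alpha\begin{pmatrix}Id&0\\0&Id\end{pmatrix}\le
\begin{pmatrix}X&0\\0&-Y\end{pmatrix}\le
3\alpha\begin{pmatrix}Id&-Id\\-Id&Id\end{pmatrix}.
\]
\end{enumerate}
\end{assumption}

The second describes how the unperturbed equation acts on semiconcave
functions.

\begin{assumption}\label{asn:V}
There is a locally Lipschitz function $V_F:(0,\infty)\to\R$, bounded above on
$[1,\infty)$, such that
\[
S_F(s,t)\,\K_\ell\subset\K_{\vp(t-s;\ell)}
\qquad\text{for all }0\le s\le t,\ \ell>0 .
\]
Here $\vp(\cdot\,;\ell)$ solves $\dot\vp=V_F(\vp)$, starts from $\ell$, and is
stopped if it reaches $0$.
\end{assumption}

Following \cite{GG}, a continuous function $L:[0,\infty)\to[0,\infty)$ is
called a solution to
\begin{equation}\label{eq:L}
dL=V_F(L)\,dt+d\xi\ \text{ on }\{L>0\},\qquad L(0)=\ell_0,
\end{equation}
if $L(0)=\ell_0$ and, on every interval $[s,t]$ on which $L$ is positive,
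\begin{equation}\label{eq:Lint}
L(t)=L(s)+\int_s^tV_F(L(r))\,dr+\xi(t)-\xi(s).
\end{equation}

\begin{theorem}[{\cite[Theorem 2.3]{GG}}]\label{thm:main}
Let Assumptions \ref{asn:F} and \ref{asn:V} hold, and let
$\xi\in C([0,\infty))$, $\ell_0\in[0,\infty)$ and $u_0\in\K_{\ell_0}$. Let $u$
be the solution to \eqref{eq:spde} in the sense of Theorem \ref{thm:wp}. Then
for every solution $L$ to \eqref{eq:L}, in particular for the maximal one,
\[
D^2u(t,\cdot)\le\frac{Id}{L(t)}\qquad\text{for all }t\ge0
\]
in the sense of distributions.
\end{theorem}

Since pointwise limits of concave functions are concave, the bound passes to
the pointwise supremum of all solutions to \eqref{eq:L}. This supremum is the
maximal solution of \cite{GG}, and we do not need to know that it solves
\eqref{eq:L}.

\begin{corollary}[{\cite[Corollary 2.4]{GG}}]
Suppose that $F^+:=F$ and $F^-$ satisfy both assumptions and that
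$\pm u_0\in\K_{\ell_0^\pm}$. If $L^\pm$ solve \eqref{eq:L} with data
$(V_{F^\pm},\pm\xi,\ell_0^\pm)$, then
\[
\|D^2u(t,\cdot)\|_{L^\infty}\le\frac1{\min(L^+(t),L^-(t))}
\qquad\text{for all }t\ge0 .
\]
\end{corollary}

Indeed, $-u$ solves \eqref{eq:spde} with data $(F^-,-\xi,-u_0)$.

\begin{remark}
In \cite{GG} the starting time $s$ is suppressed in the statement of
Assumption \ref{asn:V}, but the assumption is applied at every $s$. For
time-dependent $F$ this reading is necessary. Take $b(t)=\sin^2t$ and
$F=-\frac12\dot b(t)|p|^2$. The Hopf-Lax formula and Lemma \ref{lem:conv} give
$S_F(0,t)\K_\ell\subset\K_{\ell+b(t)}\subset\K_\ell$ for $\ell>0$, so the
condition for $s=0$ holds with $V_F=0$. For $\xi=-b$ and $\ell_0=0$, however,
$u(t)=u_0$ is an arbitrary element of $BUC(\R^N)$, while the solution
$L(t)=\xi(t)-\min_{[0,t]}\xi$ has $L(\pi)=1$.
\end{remark}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

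Section \ref{sec:conv} shows that a convolution with parameter $\delta$ maps
$\K_\ell$ to $\K_{\ell+\delta}$. Section \ref{sec:steep} shows that a steep
increment $\delta$ of the signal has almost the effect of this convolution.
In Section \ref{sec:end} these increments are used to steer the equation
along $L$.

\subsection{Inf- and sup-convolutions}\label{sec:conv}

For $g\in BUC(\R^N)$ and $a>0$ set $Q_0g:=g$ and
\[
Q_ag(x):=\inf_y\{g(y)+q_a(x-y)\},\qquad
Q_{-a}g(x):=\sup_y\{g(y)-q_a(x-y)\}.
\]
These operators map $BUC(\R^N)$ to itself and do not increase distances in
$\|\cdot\|$. Only points with $|x-y|^2\le4a\|g\|$ matter in the two formulas,
so $Q_{\pm a}g\to g$ uniformly as $a\to0$. The elementary identity
\begin{equation}\label{eq:q}
q_{a+b}(y)=\min_x\{q_b(x)+q_a(y-x)\},\qquad a,b>0,
\end{equation}
gives $Q_{-a}Q_{-b}=Q_{-a-b}$.

\begin{lemma}\label{lem:conv}
If $\ell\ge0$, $\delta\in\R$ and $m:=\ell+\delta>0$, then
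$Q_\delta\K_\ell\subset\K_m$.
\end{lemma}

\begin{proof}
Let $g\in\K_\ell$. The case $\delta=0$ is trivial. If $\delta>0$, substitute
$y=z+\frac\ell mx$ to get
\[
Q_\delta g(x)=\inf_z\Big\{g\big(z+\tfrac\ell mx\big)
+q_\delta\big(\tfrac\delta mx-z\big)\Big\}.
\]
For fixed $z$, the Hessians in $x$ of the two terms are at most
$\frac{\ell}{m^2}Id$ and $\frac{\delta}{m^2}Id$ (the first term is constant if
$\ell=0$). These bounds add up to $Id/m$, so $Q_\delta g-q_m$ is an infimum of
concave functions.

If $\delta=-a<0$, then $\ell=m+a$ and
\[
(Q_\delta g-q_m)(x)=\sup_y\Big\{(g-q_\ell)(y)
-\big[q_m(x)+q_a(y-x)-q_\ell(y)\big]\Big\}.
\]
The square bracket is a quadratic form in $(x,y)$. It is nonnegative by
\eqref{eq:q}, hence convex. The expression in braces is therefore jointly
concave, and its supremum over $y$ is concave in $x$.
\end{proof}

\subsection{Steep signals}\label{sec:steep}

The constant in the next lemma does not depend on the speed of the signal.

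\begin{lemma}\label{lem:steep}
For all $T,M,\ve>0$ there is a constant $C$ with the following property. Let
$[s,t]\subset[0,T]$, let $\zeta\in C^1([s,t])$ be monotone, and set
$\delta:=\zeta(t)-\zeta(s)$. Let $w\in C([s,t]\times\R^N)$, with $|w|\le M$, be
a viscosity solution to
\begin{equation}\label{eq:smooth}
\partial_rw+\tfrac12|Dw|^2\,\dot\zeta(r)=F(r,x,w,Dw,D^2w).
\end{equation}
Then, for every $g\in BUC(\R^N)$,
\[
\|w(t)-Q_\delta g\|\le\|w(s)-g\|+\max_\pm\|Q_{\pm\ve}g-g\|+C(t-s).
\]
\end{lemma}

\begin{proof}
By Assumption \ref{asn:F} (3) and (4) there is a $C$ such that
$|F(r,x,z,p,X)|<C$ whenever $r\le T$, $|z|\le M$, $|p|^2\le4M/\ve$ and
$-Id/\ve\le X\le Id/\ve$. Fix $y\in\R^N$ and put
\[
a(r):=\ve+\zeta(r)-\min_{[s,t]}\zeta\ \ge\ve,\qquad
\psi(r,x):=q_{a(r)}(x-y).
\]
Then $\partial_r\psi+\frac12|D\psi|^2\dot\zeta=0$.

Since $w$ is bounded, $w-\psi-C(r-s)$ attains its maximum over
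$[s,t]\times\R^N$ at some point $(\hat r,\hat x)$. Comparison with the value
at $(\hat r,y)$ gives $\psi(\hat r,\hat x)\le2M$. At the maximum point we
therefore have $|D\psi|^2=2\psi/a\le4M/\ve$ and $0\le D^2\psi\le Id/\ve$. If
$\hat r>s$, the subsolution inequality \eqref{eq:sub} yields
$C\le F(\hat r,\hat x,w,D\psi,D^2\psi)$, contrary to the choice of $C$. Hence
$\hat r=s$, and so
\[
w(t,x)\le\big(Q_{-a(s)}w(s)\big)(y)+q_{a(t)}(x-y)+C(t-s)
\qquad\text{for all }x,y .
\]
If $\delta>0$, then $a(s)=\ve$ and $q_{a(t)}\le q_\delta$, and we take the
infimum over $y$. If $\delta\le0$, then
$Q_{-a(s)}=Q_{\delta-\ve}=Q_\delta Q_{-\ve}$, and we take $y=x$. In both cases
we obtain the upper bound in
\[
Q_\delta Q_{\ve}w(s)-C(t-s)\le w(t)\le Q_\delta Q_{-\ve}w(s)+C(t-s).
\]
The lower bound is the upper bound for $(-w,-\zeta,F^-)$, for which the same
$C$ works. To conclude, note that
\[
\|Q_\delta Q_{\pm\ve}w(s)-Q_\delta g\|\le\|w(s)-g\|+\|Q_{\pm\ve}g-g\|.\qedhere
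\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:end}

We may assume $\xi(0)=0$. Fix $T>0$ with $L(T)>0$, since there is nothing to
prove at other times, and let $\gamma>0$. As $\K_{L(T)}$ is closed, it suffices
to find an element of it within distance $\gamma$ of $u(T)$. Let $u^\zeta$
denote the solution on $[0,T]$ with signal $\zeta$ and initial condition $u_0$.
By the definition of $u$ there is a $\rho>0$ such that
\begin{equation}\label{eq:def}
\zeta\in C_0^1([0,T]),\quad\|\zeta-\xi\|\le2\rho
\qquad\Longrightarrow\qquad\|u^\zeta-u\|\le\gamma .
\end{equation}

\emph{Step 1: A scheme that follows $L$ exactly.}
If $L$ has no zero in $[0,T]$, let $\sigma=0$. Otherwise choose
$\sigma\in(0,T)$ just after the last such zero, so that $L(\sigma)<\rho$. In
both cases $L>0$ on $[\sigma,T]$. Given $n\ge1$, let $h=T/n$, $t_i=ih$ and
$k=\lceil\sigma/h\rceil$. Set $v_0:=u_0$ and, for $1\le i\le n$,
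\[
v_i:=Q_{\delta_i}S_F(t_{i-1},t_i)v_{i-1},\qquad
\delta_i:=\begin{cases}
\xi(t_i)-\xi(t_{i-1}),&i<k,\\
L(t_k),&i=k,\\
L(t_i)-\vp(h;L(t_{i-1})),&i>k.
\end{cases}
\]
We have $v_k\in\K_{L(t_k)}$. For $k=0$ this is the hypothesis on $u_0$, and for
$k\ge1$ it is Lemma \ref{lem:conv} with $\ell=0$. Assumption \ref{asn:V} and
Lemma \ref{lem:conv} then give $v_i\in\K_{L(t_i)}$ for all $i\ge k$, by
induction. In particular $v_n\in\K_{L(T)}$.

\smallskip
\emph{Step 2: Its increments are close to those of $\xi$.}
Let $e_i:=\delta_i-(\xi(t_i)-\xi(t_{i-1}))$ for $1\le i\le n$. Then $e_i=0$ for
$i<k$. The term $e_k$ is present only if $\sigma>0$, and it then tends to
$L(\sigma)<\rho$ as $n\to\infty$. For $i>k$ and small $h$, \eqref{eq:Lint}
gives
\[
e_i=\int_0^h\Big[V_F\big(L(t_{i-1}+r)\big)
-V_F\big(\vp(r;L(t_{i-1}))\big)\Big]\,dr=o(h)
\]
uniformly in $i$. Indeed, $L(t_{i-1})$ lies in the compact set
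$L([\sigma,T])\subset(0,\infty)$, near which $V_F$ is bounded and uniformly
continuous, and both arguments of $V_F$ differ from $L(t_{i-1})$ by $o(1)$,
uniformly in $i$ and $r$. We can therefore fix $n$ so large that
$\sum_{i=1}^n|e_i|\le\rho$ and that $\xi$ oscillates by at most $\rho$ on each
$[t_{i-1},t_i]$.

\smallskip
\emph{Step 3: Smooth signals realize the scheme.}
For $0<\eta<h$ choose $\zeta^\eta\in C_0^1([0,T])$ which, for every $i$, is
constant on $[t_{i-1},t_i-\eta]$ and monotone with increment $\delta_i$ on
$[t_i-\eta,t_i]$. By Step 2, $|\zeta^\eta(t_i)-\xi(t_i)|\le\rho$ for all $i$.
For $t\in[t_{i-1},t_i]$ the value $\zeta^\eta(t)$ lies between
$\zeta^\eta(t_{i-1})$ and $\zeta^\eta(t_i)$, both of which are within $2\rho$
of $\xi(t)$. Thus \eqref{eq:def} applies, and $w^\eta:=u^{\zeta^\eta}$
satisfies
\begin{equation}\label{eq:close}
\|w^\eta-u\|\le\gamma\qquad\text{for all }0<\eta<h .
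\end{equation}

We claim that $w^\eta(t_i)\to v_i$ uniformly as $\eta\to0$. This is trivial for
$i=0$. Suppose it holds for $i-1$. Since $\dot\zeta^\eta=0$ on
$[t_{i-1},t_i-\eta]$, the continuity property \eqref{eq:SF} of $S_F$ gives
\[
w^\eta(t_i-\eta)=S_F(t_{i-1},t_i-\eta)\,w^\eta(t_{i-1})
\ \longrightarrow\ g:=S_F(t_{i-1},t_i)v_{i-1}
\]
uniformly. Apply Lemma \ref{lem:steep} on $[t_i-\eta,t_i]$ with this $g$ and
$M=\|u\|+\gamma$. Letting first $\eta\to0$ and then $\ve\to0$, we obtain
$w^\eta(t_i)\to Q_{\delta_i}g=v_i$, which proves the claim.

The claim for $i=n$ and \eqref{eq:close} give $\|v_n-u(T)\|\le\gamma$. Since
$v_n\in\K_{L(T)}$, the proof is complete. \qed

\appendix

\section{Stochastic viscosity solutions}\label{sec:app}

For a $C^1$ signal $\zeta$, equation \eqref{eq:smooth} is understood in the
usual viscosity sense \cite{CIL}. In particular, let $w$ be a solution on
$[s,t]\times\R^N$, let $\phi\in C^{1,2}$, and suppose that $w-\phi$ attains its
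maximum at $(r,x)$ with $s<r\le t$. Then, at that point,
\begin{equation}\label{eq:sub}
\partial_r\phi+\tfrac12|D\phi|^2\dot\zeta\le F(r,x,w,D\phi,D^2\phi).
\end{equation}
For $r<t$ this is the definition of a subsolution. The case $r=t$ follows as
usual by making the maximum strict, adding $\kappa/(t-r)$ to $\phi$ and
letting $\kappa\downarrow0$.

For a continuous signal, the solution is defined through the following result
of Friz, Gassiat, Lions and Souganidis \cite[Theorems 1.2 and 1.3]{FGLS}. It
is the qualitative part of the statement quoted for the same purpose in
\cite[Theorem A.1]{GG}.

\begin{theorem}\label{thm:wp}
Let Assumption \ref{asn:F} hold and let $T>0$. For $u_0\in BUC(\R^N)$ and
$\zeta\in C_0^1([0,T])$, equation \eqref{eq:smooth} has a unique viscosity
solution $u^\zeta\in BUC([0,T]\times\R^N)$ with initial condition $u_0$. The
map $(u_0,\zeta)\mapsto u^\zeta$ extends uniquely to a map
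\[
BUC(\R^N)\times C_0([0,T])\to BUC([0,T]\times\R^N)
\]
that is continuous for the supremum norms. Its value at $(u_0,\xi-\xi(0))$ is,
by definition, the solution to \eqref{eq:spde} on $[0,T]$.
\end{theorem}

Assumption \ref{asn:F} is preserved by forward shifts in time. The case
$\zeta=0$ therefore shows that $S_F$ is well defined and that, for each
$s\in[0,T)$,
\begin{equation}\label{eq:SF}
[s,T]\times BUC(\R^N)\ni(t,g)\longmapsto S_F(s,t)g\in BUC(\R^N)
\end{equation}
is continuous.

\end{document}
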